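# The block diameter of random graphs from block-stable classes: extremality of trees, concentration and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDiarmid and Scott showed that, with high probability, every path in a random $n$-vertex graph from a weakly block-stable class passes through $O(\sqrt{n\log n})$ blocks. Addario-Berry and Donderwinkel removed the logarithm for block-stable classes. We prove the exact extremal result: for connected graphs, the maximum number of blocks on a path is stochastically at most the diameter of a uniformly random tree. For disconnected graphs the same comparison holds throughout the upper half of the distribution. For every list of block sizes, we also locate this maximum to within the order of its fluctuations and determine that order. When the fluctuations diverge, we find all their limit laws.

## 1. Introduction

A *block* of a graph is a maximal 2-connected subgraph, a bridge or an isolated vertex. A class of graphs is *block-stable* if a graph belongs to it exactly when all its blocks do. Write $G\sim H$ if the components of $G$ and $H$ have the same vertex sets, and corresponding components have the same multiset of blocks up to isomorphism. A class is *weakly block-stable* if it is a union of equivalence classes $[G]$. Every block-stable class is weakly block-stable, and so is the class of its connected members.

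The *block diameter* $D(G)$ is the largest number of blocks in which a single path has edges. The *block forest* is the incidence graph between the vertices and the blocks of $G$. If $G$ has an edge, the block forest has diameter $2D(G)$.

Let $R_n$ be uniform among the graphs on $[n]$ in a weakly block-stable class, and let $T_n$ be a uniform tree on $[n]$. We write $\preceq$ for stochastic domination. The letters $c,C$ denote positive absolute constants, which may change from line to line.

### Previous results

McDiarmid and Scott [10, Theorem 1.2] proved that with high probability the block forest of $R_n$ has diameter at most $5\sqrt{n\log n}$. If there are at most $k\to\infty$ blocks, their bound is $5\sqrt{k\log k}$. They conjectured that $\sqrt{\log n}$ can be replaced by any function tending to infinity.

Stufler [15] related the conjecture to simply generated trees. Addario-Berry and Donderwinkel [1] proved it for block-stable classes, with sub-Gaussian tails on the scale $\sqrt n$. Their underlying estimate, for a uniform rooted tree with given degrees, is
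$$\mathbb P(\text{height}\ge x\sqrt n)<5\exp(-\delta x^2/2^{12}),$$
where $\delta$ is the proportion of vertices not having exactly one child. They also proved that this height is stochastically monotone under majorization of the degree sequence.

For trees with given degrees and for $\mathbf p$-trees, which are closely related to block trees, Blanc-Renaudie [2] proved parameter-dependent upper bounds on the height, as well as scaling limits. Subcritical graph classes were treated in [13].

For trees, Szekeres [16] proved that $\operatorname{diam}(T_n)/\sqrt n$ converges in distribution to a variable $\xi$. By [17],
$$\mathbb P(\xi>x)=\sum_{m\ge2}(m^2-1)\Big(\frac{m^4x^4}{24}-m^2x^2+2\Big)e^{-m^2x^2/8}\sim 2x^4e^{-x^2/2}\qquad(x\to\infty).\tag{1}$$

### New results

Let $G$ be connected, with $n\ge2$ vertices and blocks of orders $w_1+1\ge\dots\ge w_k+1$. Then $\sum w_i=n-1$. We call $w$ the *profile* of $G$, and set $w_i=0$ for $i>k$. Let $D_w$ be the block diameter of a uniform element of $[G]$. We shall see that its law depends only on $w$.

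Recall that $w$ *majorizes* $w'$ if they have the same sum and every partial sum of $w$ is at least the corresponding partial sum of $w'$.

**Theorem 1 (trees are extremal).**

(a) If $w$ majorizes $w'$, then $D_w\preceq D_{w'}$. Moreover, for every profile,
$$D_w\preceq\operatorname{diam}(T_n)\qquad\text{and}\qquad D_w\preceq 1+\operatorname{diam}(T_k).$$
In particular, $D(R_n)\preceq \operatorname{diam}(T_n)$ for every weakly block-stable class of connected graphs.

(b) For every weakly block-stable class, every $n$ and every $t>0$,
$$\mathbb P(D(R_n)\ge t)\le \mathbb P(\operatorname{diam}(T_n)\ge t)$$
whenever the right side is at most $1/2$. If $R_n$ always has at most $k$ blocks, then $\mathbb P(D(R_n)\ge t+1)\le \mathbb P(\operatorname{diam}(T_k)\ge t)$, again whenever the right side is at most $1/2$.

(c) For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all weakly block-stable classes, all $n$ and all $x\ge0$,
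$$\mathbb P(D(R_n)\ge x\sqrt n)\le C_\varepsilon e^{-(1/2-\varepsilon)x^2}.$$

These bounds are best possible. The comparisons with $T_n$ are equalities for the class of trees. Those with $T_k$ are attained in the limit by $k$ blocks of equal, growing size. By (1), the constant $1/2$ in (c) cannot be increased. For disconnected graphs, we leave open whether the restriction to probabilities at most $1/2$ in (b) is needed.

The next two theorems treat each individual profile. Put $\|w\|=(\sum w_i^2)^{1/2}$ and
$$s=\frac n{\|w\|},\qquad \varphi(y)=\sum_{i=1}^k\big(1-e^{-w_iy/n}\big)\quad(y\ge0).$$
Define a deterministic integer $\tau$ by
$$y_0=k,\qquad y_{j+1}=\varphi(y_j)-2,\qquad \tau=\min\{j:y_j\le0\}.$$

**Theorem 2 (location and spread).** For every profile and every $x\ge0$,
$$\mathbb P(|D_w-2\tau|\ge xs)\le Ce^{-cx}.$$
Furthermore,
$$|\mathbb ED_w-2\tau|\le Cs,\qquad c\tau\le \mathbb ED_w\le C\tau,\qquad cs^2\le 1+\operatorname{Var}D_w\le Cs^2 .$$

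For example, fix $0<\varepsilon<1$ and take $\lfloor\varepsilon n\rfloor$ bridges and one further block. Then $s=O(1)$ and $\varphi(y)=\varepsilon y+O(1+y^2/n)$. Theorem 2 gives $D_w=2\log n/\log(1/\varepsilon)+O_{\mathbb P}(1)$.

To describe the limit laws, let $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\theta_0^2:=1-\sum_{i\ge1}\theta_i^2\ge0$. Let $\Pi_0,\Pi_1,\dots$ be independent unit-rate Poisson processes, and put
$$Q_\theta(u)=\Pi_0(\theta_0^2u^2/2)+\sum_{i\ge1}(\Pi_i(\theta_iu)-1)_+,\qquad \rho_\theta(u)=\mathbb EQ_\theta(u).$$

**Theorem 3 (limit laws).** Consider a sequence of profiles with $s\to\infty$ and $w_i/\|w\|\to\theta_i$ for each $i\ge1$. Then
$$\frac{D_w-2\tau}{s}\xrightarrow{d}W_\theta:=\int_0^\infty\Big(\frac2{2+Q_\theta(u)}-\frac2{2+\rho_\theta(u)}\Big)\,du,$$
and the integral is almost surely absolutely convergent. In particular, if $w_1=o(\|w\|)$, then
$$\frac{D_w-2\tau}{s}\xrightarrow{d}\xi-\pi .$$

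Every sequence with $s\to\infty$ has a subsequence covered by Theorem 3. No bound on $\tau/s$ is assumed. The theorem therefore applies even when $D_w/s\to\infty$, in which case the block tree has no compact limit on the scale $s$.

Theorems 2 and 3 apply to each nontrivial component of $R_n$, conditionally on its vertex set and profile.

All three theorems come from an exact formula for $D_w$ in terms of a birthday process. It uses a Prüfer code that removes leaves layer by layer. Such codes go back to Neville [12], and Deo and Micikevicius [6] used one to compute the diameter of a tree.

## 2. An exact representation

Given a probability vector $(p_0,p_1,\dots,p_k)$, let $Z_1,Z_2,\dots$ be independent with $\mathbb P(Z_m=i)=p_i$. Put
$$K(m)=|\{Z_1,\dots,Z_m\}\setminus\{0\}|,\qquad K(m)=0\ \text{ for } m\le0 .$$
Define
$$k_0=\sup_mK(m),\qquad k_{j+1}=K(k_j-2),\qquad H(K)=\sum_{j\ge0}\min(k_j,2).\tag{2}$$
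Since $K$ is nondecreasing, induction on $j$ shows that
$$K\le K'\text{ pointwise}\quad\Longrightarrow\quad H(K)\le H(K').\tag{3}$$

**Proposition 4.** If $p_0=1/n$ and $p_i=w_i/n$ for $1\le i\le k$, then $D_w$ has the law of $H(K)$.

*Proof.* Note that $\sup K=k$ almost surely.

*Step 1: reduction to a bipartite tree.* Let $B_1,\dots,B_k$ be the blocks of $G$. Take a uniform graph in $[G]$ and label its blocks by $1,\dots,k$, uniformly subject to block $i$ being isomorphic to $B_i$. Every graph in $[G]$ has the same number of such labellings.

The block forest is now a bipartite tree $S$. Its sides are $V=[n]$ and a disjoint copy $B$ of $[k]$, and $i\in B$ has degree $w_i+1$. Each such tree arises from exactly $\prod_i (w_i+1)!/|\operatorname{Aut}B_i|$ graphs with labelled blocks. So $S$ is uniform among these trees. The block diameter is $d(S)$, the largest number of $B$-nodes on a path of $S$.

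*Step 2: stripping leaves.* Set $S_0=S$, and let $b_j$ be the number of $B$-nodes of $S_j$. If $b_j\ge2$, obtain $S_{j+1}$ by deleting all leaves in $V$ and then all leaves in $B$. Otherwise let $S_{j+1}$ be empty.

Suppose $b_j\ge2$. The first deletion does not change $d$, and it produces a tree whose leaves all lie in $B$. Every path of $S_{j+1}$ extends to a path between two such leaves, while no path contains more than two leaves. Hence $d(S_j)=d(S_{j+1})+2$. If $b_j\le1$, then $d(S_j)=b_j$. Therefore
$$d(S)=\sum_j\min(b_j,2).$$

*Step 3: the code.* Consider any spanning tree of the complete bipartite graph on $V$ and $B$. Prune it in rounds that alternate between the sides, starting with $V$. In each round, delete the leaves on that side one at a time in increasing order, recording the neighbour of each. Stop as soon as a single edge remains.

List the recorded $V$-nodes in *reverse* chronological order as $X_1,\dots,X_{k-1}$. List the recorded $B$-nodes likewise as $Y_1,\dots,Y_{n-1}$. When $a$ nodes of $V$ and $b$ nodes of $B$ remain, the records still to be made are
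$$X_1,\dots,X_{b-1},\qquad Y_1,\dots,Y_{a-1}.$$
The current degree of a remaining node is one more than its number of occurrences in these lists.

Thus $(X,Y)$ determines each successive deleted node and its neighbour, and the coding is injective. There are $n^{k-1}k^{n-1}$ spanning trees [14], so the coding is a bijection onto $V^{k-1}\times B^{n-1}$. For our random tree $S$, it follows that $X$ is uniform on $V^{k-1}$, and that $Y$ is an independent uniform arrangement of the multiset with $w_i$ copies of $i$.

If $b_j\ge2$, the pruning reaches $S_j$ after $2j$ rounds. The description of the degrees then gives
$$b_{j+1}=|\{Y_1,\dots,Y_{a-1}\}|,\qquad\text{where }a=|\{X_1,\dots,X_{b_j-1}\}|.\tag{4}$$

*Step 4: combining the two words.* Extend $X$ to an infinite i.i.d. uniform sequence, independent of $Y$. List $V$ as $v_0,\dots,v_{n-1}$ in order of first appearance in $X$. Put $\chi(v_0)=0$ and $\chi(v_r)=Y_r$ for $r\ge1$.

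Given $X$, the map $\chi$ is uniform among the maps with $\chi(X_1)=0$ and $|\chi^{-1}(i)|=w_i$ for $i\ge1$. This conditional law depends only on $X_1$, so $\chi$ is independent of $(X_m)_{m\ge2}$. Hence the variables $Z_m=\chi(X_{m+1})$ are i.i.d. with law $p$.

Now (4) says that $b_{j+1}=K(b_j-2)$. This identity also holds when $b_j\le1$. Thus $b_j=k_j$ for all $j$. ∎

For the profile $(1,\dots,1)$ we have $D_w=\operatorname{diam}(T_n)$. In this case $K$ is the Markov chain that starts at $0$, stays at level $i$ with probability $(i+1)/n$, and otherwise moves up by one. We call it the *$n$-tree chain*. The $1$-tree chain is identically zero, consistent with $\operatorname{diam}(T_1)=0$.

## 3. Proof of Theorem 1

### Part (a)

As in [1], we compare two coordinates at a time. Suppose that $p'$ is obtained from $p$ by replacing $p_a,p_b$, where $a,b\ne0$, with two numbers that have the same sum and are closer together. We claim that the corresponding processes can be coupled so that $K\le K'$.

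Use the same positions for the symbols in $\{a,b\}$, and the same symbols everywhere else. The contribution of $\{a,b\}$ to $K$ becomes $1$ at the first of these positions. It is still $1$ after $r\ge1$ of them with probability $\alpha^r+(1-\alpha)^r$, where $\alpha=p_a/(p_a+p_b)$. This probability does not increase as $\alpha$ moves towards $1/2$. We can therefore couple the times, possibly infinite, at which the contribution becomes $2$, so that the time for $p'$ is no later. This proves the claim.

If $w$ majorizes $w'$, then $w'$ is obtained from $w$ by finitely many such operations and permutations. So (3) gives $D_w\preceq D_{w'}$. Every profile majorizes $(1,\dots,1)$, and hence $D_w\preceq\operatorname{diam}(T_n)$.

For the bound in terms of $k$, first replace each symbol $0$ by $1$, which can only increase $K$. Then equalize the probabilities as above. This gives $D_w\preceq H(K^*)$, where $K^*$ comes from uniform samples on $[k]$.

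The process $K^\circ(m)=K^*(m+1)-1$, $m\ge0$, is the $k$-tree chain. By induction, the sequences (2) satisfy $k_j^*=k_j^\circ+1$ up to and including the first $j$ with $k_j^\circ\le1$. Both sequences vanish afterwards. So $H(K^*)=1+H(K^\circ)$, which has the law of $1+\operatorname{diam}(T_k)$. ∎

For $k$ equal blocks of growing size, $p$ tends to the uniform law on $[k]$. This proves the sharpness claimed in the introduction.

### Parts (b) and (c)

Write $q_n(t)=\mathbb P(\operatorname{diam}(T_n)\ge t)$. The next lemma adapts a classical power inequality for monotone events; compare [3] and [7, Chapter 2].

**Lemma 5.** If $1\le a\le N$ and $t>0$, then $q_a(t)\le q_N(t)^{N/a}$.

*Proof.* Put $\gamma=N/a$. Construct the $a$-tree chain from independent variables $\eta_i\in\{0,1,\dots,\infty\}$, where $\eta_i$ is the number of stays at level $i$. Thus
$$\mathbb P_a(\eta_i\ge r)=\min\{1,(i+1)/a\}^r .$$
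Define $\mathbb P_N$ in the same way. Under both laws $\eta_{N-1}=\infty$. By (3), the indicator of $\{H(K)\ge t\}$ is a nonincreasing function of $\eta_0,\dots,\eta_{N-2}$, and it is the same function under both laws.

Fix $i\le N-2$ and put $z=(i+1)/N$. If $\gamma z<1$ and $r\ge1$, Bernoulli's inequality gives
$$\mathbb P_a(\eta_i<r)=1-(\gamma z)^r\le1-\gamma z^r\le(1-z^r)^\gamma=\mathbb P_N(\eta_i<r)^\gamma .$$
If $\gamma z\ge1$, the left side is zero. So $\mathbb P_a(\eta_i\in U)\le\mathbb P_N(\eta_i\in U)^\gamma$ for every down-set $U$.

For a bounded nonincreasing function $f\ge0$ of $\eta_i$, Minkowski's inequality now gives
$$(\mathbb E_af^\gamma)^{1/\gamma}\le\int_0^\infty\mathbb P_a(f>y)^{1/\gamma}\,dy\le\int_0^\infty \mathbb P_N(f>y)\,dy=\mathbb E_Nf .$$
Integrating out a coordinate preserves monotonicity in the others. Applying the inequality one coordinate at a time, we get $\mathbb E_af^\gamma\le(\mathbb E_Nf)^\gamma$ for every bounded nonincreasing $f\ge0$ of $\eta_0,\dots,\eta_{N-2}$. Take $f$ to be the indicator of $\{H(K)\ge t\}$. ∎

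We also need the inequality
$$1-q^\gamma\ge(1-q)^{1/\gamma}\qquad(0\le q\le1/2,\ \gamma\ge1).\tag{5}$$
To prove it, note that $(1-u)\log(1-u)-u\log u$ is concave on $[0,1/2]$ and vanishes at both ends, so it is nonnegative there. Dividing it by $u(1-u)$ gives the derivative of $\log u\,\log(1-u)$. The latter function is therefore nondecreasing on $(0,1/2]$. Comparing its values at $q^\gamma$ and $q$ gives (5).

*Proof of (b).* Condition on the equivalence class of $R_n$. The components are then independent, and each is uniform in its own class. Let their orders be $n_i$, and put $q=q_n(t)\le1/2$. By part (a), Lemma 5 and (5),
$$\mathbb P(D(R_n)<t)\ge\prod_i(1-q_{n_i}(t))\ge\prod_i(1-q^{n/n_i})\ge\prod_i(1-q)^{n_i/n}=1-q .$$
For the second assertion, let the nontrivial components have $\kappa_i$ blocks, so that $\sum\kappa_i\le k$. With $q=q_k(t)$, the same argument gives
$$\mathbb P(D(R_n)<t+1)\ge\prod_i(1-q_{\kappa_i}(t))\ge\prod_i(1-q)^{\kappa_i/k}\ge1-q.\qquad∎$$

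*Proof of (c).* We may assume $\beta=1/2-\varepsilon>0$. By Szekeres's theorem and (1), there are $y>0$ and an integer $N_0\ge1$ such that $q_N(y\sqrt N)\le e^{-\beta y^2}$ for all $N\ge N_0$.

Suppose $x^2\ge N_0y^2$, and put $N=\lfloor nx^2/y^2\rfloor\ge nN_0$. Then $x\sqrt n\ge y\sqrt N$, so Lemma 5 gives
$$q_n(x\sqrt n)\le q_N(y\sqrt N)^{N/n}\le e^{-\beta(x^2-y^2)} .$$
Once $x$ exceeds a constant depending only on $\varepsilon$, this is at most $1/2$, and (b) applies. Smaller $x$ are covered by enlarging $C_\varepsilon$. ∎

## 4. Comparison with the deterministic iteration

Fix a profile, take $p$ as in Proposition 4, and identify $D_w$ with $D=H(K)$. We have $s^{-2}=\sum_{i\ge1}p_i^2$ and
$$s>1,\qquad p_i\le1/s\ \ (0\le i\le k),\qquad k\ge(1-p_0)^2s^2\ge s^2/4,\tag{6}$$
where the bound on $k$ follows from Cauchy–Schwarz.

Let $Q(m)=m-K(m)$ for $m\ge0$, and $Q(m)=0$ for $m<0$. This nondecreasing process counts the samples that are zero or repeat an earlier value. Put $M_j=k_j-2$ and $J=\min\{j:M_j\le0\}$. Then $M_0=k-2$, $M_J\ge-2$, and
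$$M_{j+1}=K(M_j)-2=M_j-2-Q(M_j)\quad(j<J),\qquad 2J\le D\le2J+2 .\tag{7}$$

Extend $\varphi$ by $\varphi(y)=y$ for $y<0$, and put $\rho(y)=y-\varphi(y)$. With $h(z)=z-1+e^{-z}$, we have
$$\rho(y)=p_0y+\sum_{i\ge1}h(p_iy)\qquad(y\ge0).$$
Both $\varphi$ and $\rho$ are nondecreasing and 1-Lipschitz. Also $\varphi$ is concave and $\rho$ is convex. Since $h(z)\ge z^2/3$ on $[0,1]$, we have $\rho(s)\ge1/3$. Convexity and the bound $h'(z)\le z$ give
$$\rho(y)\ge\frac y{3s}\quad(y\ge s),\qquad\qquad \rho'(y)\le\frac1s+\frac y{s^2}\quad(y>0).\tag{8}$$

### A concave clock

Let $F(y)=\varphi(y)-2$. We count iterations of $F$ using a solution of Abel's functional equation:
$$A(y)=\lim_{j\to\infty}\Big(j+\tfrac12F^{\circ j}(y)\Big).$$
We have $F(y)\le y-2$, with equality for $y\le0$. So the sequence in the limit is nonincreasing and eventually constant. It follows that
$$A(y)=1+A(F(y)),\qquad A(y)\le y/2,$$
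with $A(y)=y/2$ for $y\le0$.

Iterates of $F$ are concave and nondecreasing, so $A$ is too. In particular, $A$ is $\frac12$-Lipschitz. Its chord over $[F(y),y]$ has slope $1/(2+\rho(y))$. By concavity,
$$A\text{ is }\frac1{2+\rho(y)}\text{-Lipschitz on }[y,\infty).\tag{9}$$

Finally, $A(k)=\tau+y_\tau/2$ and $-2<y_\tau\le0$, so $|A(M_0)-\tau|\le2$. By (7),
$$\big|D-2\tau-2(J-A(M_0))\big|\le6.\tag{10}$$

### Uniform control of the birthday process

We use the following case of an inequality of McDiarmid and Reed [9]; see also [4]. Let $f\ge0$ be a function of finitely many independent variables. Suppose there are functions $f_i$, not depending on the $i$th variable, with $0\le f-f_i\le1$ and $\sum_i(f-f_i)\le2f$. Then, for $t>0$,
$$\mathbb P(|f-\mathbb Ef|\ge t)\le2\exp\Big(-\frac{t^2}{4(\mathbb Ef+t)}\Big).\tag{11}$$

This applies to both $K(m)$ and $Q(m)$, taking $f_i$ to be the value after deleting the $i$th sample. Deletion lowers $K(m)$ exactly when that sample is nonzero and its value occurs once. There are at most $K(m)$ such samples. Deletion lowers $Q(m)$ exactly when the sample is zero or its value occurs at least twice. There are at most $2Q(m)$ such samples.

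For $0\le p\le 1$ and integers $m\ge1$,
$$0\le e^{-pm}-(1-p)^m\le\tfrac12mp^2e^{-p(m-1)}\le p/2 .$$
Summing over the symbols gives
$$|\mathbb EK(m)-\varphi(m)|=|\mathbb EQ(m)-\rho(m)|\le1/2\qquad(m\ge0).\tag{12}$$

Put $v(m)=\min\{\varphi(m),\rho(m)\}$. Let $\mathcal E_x$ be the event that, for all integers $0\le m\le k$,
$$|K(m)-\varphi(m)|\le\tfrac12x^{1/4}\max\{x,v(m)\}^{3/4}.$$

**Lemma 6.** For $x\ge6$, $\ \mathbb P(\mathcal E_x^c)\le Ce^{-cx}$.

*Proof.* Let $(f,\mu)$ be either $(K,\varphi)$ or $(Q,\rho)$. Since $|K(m)-\varphi(m)|=|Q(m)-\rho(m)|$, it suffices to show in each case that, with probability at least $1-Ce^{-cx}$,
$$|f(m)-\mu(m)|\le\tfrac12x^{1/4}\max\{x,\mu(m)\}^{3/4}\qquad(0\le m\le k).$$

For each integer $r\ge0$, consider the interval of integers $m\in[0,k]$ with $r\le\mu(m)<r+1$, if it is nonempty. Put $y=\max(x,r)$ and $t_r=\frac14x^{1/4}y^{3/4}$, so that $3/2\le t_r\le y/4$.

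Suppose $|f-\mathbb Ef|\le t_r$ at both endpoints of the interval. Monotonicity and (12) then give $|f-\mu|\le t_r+3/2\le2t_r$ throughout the interval, as required.

At each endpoint $\mathbb Ef\le r+3/2\le5y/4$. By (11), the supposition fails with probability at most
$$4e^{-\sqrt{xy}/96}\le4e^{-(x+\sqrt r)/192}.$$
Summing over $r$ proves the lemma. ∎

The next lemma is the main estimate. When measured with the clock $A$, the errors of the random iteration are bounded by a telescoping sum.

**Lemma 7.** Let $x\ge6$ and $L\ge8xs$. Put $I=\min\{j:\varphi(M_j)<L\}$, so that $I\le J$. On $\mathcal E_x$,
$$|I+A(M_I)-A(M_0)|\le Cs\,(xs/L)^{1/4}.$$

*Proof.* We may assume $I\ge1$. The functional equation for $A$ gives
$$I+A(M_I)-A(M_0)=\sum_{j<I}e_j,\qquad e_j=A(M_{j+1})-A(F(M_j)).$$

Fix $j<I$, and write $m=M_j$, $m'=M_{j+1}$, $f=\varphi(m)$ and $v=v(m)$. Then $m\ge f\ge L$, and (8) gives $v\ge f/(3s)\ge x$. So on $\mathcal E_x$,
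$$|m'-F(m)|=|K(m)-\varphi(m)|\le\tfrac12(x/v)^{1/4}v\le v/2 .$$

This has two consequences. First, $m'$ and $F(m)$ both lie in $[f/4,3f/2]$. Second, $m-m'=2+Q(m)\ge\rho(m)/2$. Since $f+\rho(m)=m$, the second fact gives
$$v\le\frac{2f\rho(m)}m\le4f\Big(1-\frac{m'}m\Big).$$

As $f/4\ge s$, (8) and (9) show that $A$ is $(12s/f)$-Lipschitz on $[f/4,\infty)$. Hence
$$|e_j|\le\frac{6sv}f\Big(\frac xv\Big)^{1/4}\le24s\Big(\frac{3xs}f\Big)^{1/4}\Big(1-\frac{m'}m\Big).$$
Now use $m'\le3f/2$, together with the inequality $1-u\le4(1-u^{1/4})$ for $u=m'/m\in[0,1]$. We obtain
$$|e_j|\le Cs(xs)^{1/4}\big(M_{j+1}^{-1/4}-M_j^{-1/4}\big).$$
The sum over $j<I$ telescopes. The first consequence above, applied with $j=I-1$, gives $M_I\ge L/4$. The lemma follows. ∎

## 5. Proof of Theorem 2

**The tail bound.** Let $x\ge6$, take $L=8xs$ in Lemma 7, and work on $\mathcal E_x$. Since $M_I\ge-2$ and $\varphi(M_I)<L$,
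$$-1\le A(M_I)=1+A(\varphi(M_I)-2)\le L/2 .$$
If $I<J$, then $M_{I+1}\le K(M_I)\le3L/2$ by the definition of $\mathcal E_x$. Each step before $J$ lowers $M_j$ by at least $2$. So in all cases $0\le J-I\le L$.

Lemma 7 and (10) now give $|D-2\tau|\le Cxs$ on $\mathcal E_x$. By Lemma 6, the tail bound follows after adjusting the constants. Integrating it gives $|\mathbb ED-2\tau|\le Cs$ and $1+\operatorname{Var}D\le Cs^2$.

**Lower bounds in terms of $s$.** We show that $\mathbb ED\ge cs$ and $1+\operatorname{Var}D\ge cs^2$. Since $D\ge1$, we may assume that $s$ exceeds a large absolute constant. Put $N=\lfloor s/4\rfloor$. By (6), $M_0\ge N$.

Let $\mathcal G$ be the event that $Z_1,\dots,Z_N$ are all nonzero and exactly one pair of them coincide. Choose the pair and its common value $i$. The other samples must avoid $0$ and $i$ and be distinct. A union bound and (6) give
$$\mathbb P(\mathcal G)\ge\binom N2\sum_{i\ge1}p_i^2\Big(1-\frac{2N}s-\frac{N^2}{2s^2}\Big)\ge c .$$

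Let $\mathcal F$ be the $\sigma$-field generated by the *multiset* $\{Z_1,\dots,Z_N\}$ and the sequence $(Z_m)_{m>N}$. The event $\mathcal G$ and the values $K(m)$ for $m\ge N$ are $\mathcal F$-measurable. Hence so is $j_0=\min\{j:M_j\le N\}$. On $\mathcal G$ we have $K(N)=N-1$, so monotonicity of $K$ gives $N-3\le M_{j_0}\le N$.

On $\mathcal G$, let $U$ be the later position of the coinciding pair. Given $\mathcal F$, it is the maximum of a uniform two-element subset of $[N]$. Its conditional variance is therefore $(N+1)(N-2)/18$.

For $m\le N$ we have $Q(m)=\mathbf 1_{\{m\ge U\}}$. So from time $j_0$ the steps in (7) have size $3$ while $M_j\ge U$, and size $2$ afterwards. On $\mathcal G$ this gives
$$D=2j_0+\frac{2(N-U)}3+U+O(1)=2j_0+\frac{2N}3+\frac U3+O(1),$$
where the error is bounded by an absolute constant. Thus $D\ge cN$ and $\operatorname{Var}(D\mid\mathcal F)\ge cN^2$ on $\mathcal G$. Both lower bounds follow.

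**The order of the mean.** We have $2\tau\le\mathbb ED+Cs\le C\,\mathbb ED$.

Conversely, (8) gives $F(y)\ge y-7/2$ for $y\le s$. Also $k\ge\max(1,s^2/4)\ge s/2$. Since $F$ is increasing, $F^{\circ j}(k)\ge s/2-7j/2$, and so $\tau\ge s/7$. Hence $\mathbb ED\le2\tau+Cs\le C\tau$. ∎

## 6. Proof of Theorem 3

We use a theorem of Camarri and Pitman [5]. Consider a sequence of ranked probability vectors whose $\ell^2$-norms $\sigma$ tend to zero, and whose $i$th entries divided by $\sigma$ tend to $\theta_i$. Then the successive repeat times in i.i.d. sampling, multiplied by $\sigma$, converge in finite-dimensional distributions to the jump times of $Q_\theta$.

In our setting $n\to\infty$ by (6), and $sp_0=1/\|w\|\to0$. So $\sigma s\to1$, and with high probability the symbol $0$ does not occur among the first $O(s)$ samples. Therefore
$$(Q(\lfloor su\rfloor))_{u\ge0}\xrightarrow{d}(Q_\theta(u))_{u\ge0}\tag{13}$$
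in the Skorokhod topology. The limit has no fixed discontinuities.

For the means, write
$$\rho(su)=sp_0u+\frac{u^2}2+\sum_{i\ge1}\Big(h(sp_iu)-\frac{(sp_iu)^2}2\Big).$$
Since $sp_i\le i^{-1/2}$, the $i$th summand has absolute value at most $u^3i^{-3/2}$. Dominated convergence gives
$$\rho(su)\to\frac{\theta_0^2u^2}2+\sum_{i\ge1}h(\theta_iu)=\rho_\theta(u).\tag{14}$$

**The integral converges.** By (8) and (14), $\rho_\theta(u)\ge u/3$ for $u\ge1$. By (12)–(14), inequality (11) passes to the limit. Taking $t=\rho_\theta(u)^{3/4}$ gives, for large $u$,
$$\mathbb P\big(|Q_\theta(u)-\rho_\theta(u)|>\rho_\theta(u)^{3/4}\big)\le2e^{-\sqrt{\rho_\theta(u)}/8}.$$
The integrand defining $W_\theta$ is bounded by $1$ in absolute value. Its expected absolute value is therefore $O(u^{-5/4})$ as $u\to\infty$. So the integral converges absolutely almost surely.

**The last steps of the iteration.** Fix $\Lambda\ge64$, and apply Lemma 7 with $x=\sqrt\Lambda$ and $L=\Lambda s$. The $O(\cdot)$ and $O_{\mathbb P}(\cdot)$ terms below may depend on $\Lambda$. By (8) and (13),
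$$\rho(2L)=O(1),\qquad Q^*:=Q(\lfloor2L\rfloor)=O_{\mathbb P}(1).$$

For large $s$ we have $\varphi(2L)\ge L$ and, by (6), $M_0\ge2L$. Hence $I\ge1$ and $M_I<2L$. It follows that $M_I=\varphi(M_I)+\rho(M_I)\le L+O(1)$. In the other direction, $M_{I-1}\ge L$ gives $M_I\ge K(\lfloor L\rfloor)-2\ge L-3-Q^*$. Thus
$$M_I=L+O_{\mathbb P}(1),\qquad A(M_I)=A(L)+O_{\mathbb P}(1).\tag{15}$$

For $I\le j<J$, the interval $(M_{j+1},M_j]$ contains $2+Q(M_j)$ integers. If $Q$ is constant on these integers, the sum of $1/(2+Q(m))$ over them is exactly $1$. There are at most $Q^*$ other intervals, and each has length at most $2+Q^*$. Together with (15), this gives
$$J-I=\sum_{m=1}^{\lfloor L\rfloor}\frac1{2+Q(m)}+O_{\mathbb P}(1).\tag{16}$$

Similarly, for $y\le L$, the interval $[F(y),y]$ has length $2+\rho(y)=O(1)$. By (8), $\rho$ varies by $O(1/s)$ on it. So the integral of $1/(2+\rho)$ over this interval is $1+O(1/s)$. The orbit of $L$ under $F$ reaches $(-2,0]$ in $O(s)$ steps. Summing over these steps gives
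$$A(L)=\int_0^L\frac{dy}{2+\rho(y)}+O(1).\tag{17}$$

**Passing to the limit.** Combining (10) with (15)–(17), we get
$$\frac{D-2\tau}s=\int_0^\Lambda\Big(\frac2{2+Q(\lfloor su\rfloor)}-\frac2{2+\rho(su)}\Big)du+\frac2s\big(I+A(M_I)-A(M_0)\big)+o_{\mathbb P}(1).$$
By (13) and (14), the first term converges in distribution to the integral defining $W_\theta$, truncated at $\Lambda$. By Lemmas 6 and 7, the second term has absolute value at most $C\Lambda^{-1/8}$ outside an event of probability $Ce^{-c\sqrt\Lambda}$. These constants are absolute. Letting first $s\to\infty$ and then $\Lambda\to\infty$ proves that $(D-2\tau)/s\xrightarrow{d}W_\theta$.

**The case $w_1=o(\|w\|)$.** Since $\|w\|^2\le nw_1$, we have $s\ge\|w\|/w_1\to\infty$. Also $\theta_i=0$ for all $i\ge1$. The limit is therefore the same for all such sequences, and we can identify it using the profile $(1,\dots,1)$.

For this profile $s\sim\sqrt n$, and $\rho(y)\ge y^2/(3s^2)$ for $0\le y\le n$. By (9), for large $n$,
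$$0\le A(k)-A(\Lambda s)\le\int_{\Lambda s}^k\frac{3s^2}{y^2}\,dy\le\frac{3s}\Lambda .$$
Combining this with (14), (17) and $|A(k)-\tau|\le1$, and letting $\Lambda\to\infty$, gives
$$\frac{2\tau}s\to\int_0^\infty\frac{2\,du}{2+u^2/2}=\pi .$$
For this profile $D/s\xrightarrow{d}\xi$ by Szekeres's theorem. So the common limit has the law of $\xi-\pi$. ∎
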